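# The multivariate and k-sample Behrens–Fisher problems: exact worst-case laws and the failure of prior matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ellipsoids for a vector of linear functions of normal means when the covariances are unknown and unequal. For the multivariate Behrens–Fisher problem, in every dimension and for arbitrary covariance matrices, the least favourable law of the usual statistic is Hotelling's law for the smallest sample. For any linear hypothesis on $k$ univariate means, it is an explicit sum of independent squared Student variables. Bayesian calibration, recently proved valid for scalar contrasts, fails in dimension two: for every positive continuous prior of polynomial growth, the error rate of the credible ellipse can exceed its nominal value by an arbitrary factor. A hybrid calibration is exact.

## 1. Introduction

Yuan [16] proposed treating some parameters by Bayes and the others by maximum likelihood, and sought priors that make the two approaches agree. His small-sample example is a normal model with maximum likelihood for the mean and Bayes for the covariance. His comparisons use asymptotic expansions, so they leave open the underlying question: *when nuisance parameters are removed in one of these ways, what guarantee holds in a finite sample?* We address this question in its classical test case, the Behrens–Fisher problem, with a vector parameter of interest.

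There are $k$ independent samples. Sample $i$ has $n_i=\nu_i+1\ge2$ observations from $N_{p_i}(\mu_i,\Sigma_i)$, with mean $\bar x_i$ and unbiased covariance estimate $S_i$. The $\Sigma_i$ are arbitrary positive definite matrices. The parameter of interest is $\delta=\sum_i C_i\mu_i\in\mathbb R^d$, where $C=[C_1,\dots,C_k]$ has rank $d$. Put

$$\hat\delta=\sum_i C_i\bar x_i,\qquad \hat S=\sum_i \frac{C_iS_iC_i'}{n_i},\qquad T^2=(\hat\delta-\delta)'\hat S^{-1}(\hat\delta-\delta),$$

with $T^2=\infty$ if $\hat S$ is singular. The problem is to calibrate the ellipsoid $\{\delta:T^2\le c\}$, whose coverage depends on the unknown $\Sigma_i$.

Write $H(d,\nu)$ for a variable with Hotelling's law $\frac{\nu d}{\nu-d+1}F_{d,\nu-d+1}$. When $p_i=1$, write $\sigma_i^2,s_i^2$ for $\Sigma_i,S_i$.

### Previous results

**Scalar $\delta$.** For two samples, Hsu [5] proved that $T^2$ is stochastically at most $H(1,\min\nu_i)$. See also [1, 9], and [14] for optimality properties. Taraldsen [13] recently proved that the fiducial, or reference-prior, interval for any scalar combination of means is conservative, as Robinson [11] had found numerically.

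**Two multivariate samples.** Eaton and Olshen [3] extended Hsu's bound to dimension two under the assumption that $\Sigma_1$ and $\Sigma_2$ are *proportional*. Qiu and Zhang [10] stated the proportional case in all dimensions (see the remark in Section 3). They left general covariances as an open problem, expecting its difficulty to be "formidable". Bennett's exact test [2] uses a different statistic, which depends on an arbitrary pairing of the observations.

**Several samples.** The standard calibrations of Welch, James and Johansen [15, 6, 7] are approximations. The best nuisance-free bound known to me in the univariate case follows from Spjøtvoll [12]. It bounds $T^2$ by a sum of all $k$ squared Student variables, so it is not sharp, even asymptotically, when $d<k$.

### New results

**Theorem 1 (multivariate Behrens–Fisher).** *Let $\nu=\min_i\nu_i\ge d$. For all $\Sigma_1,\dots,\Sigma_k$ and all $c>0$,*
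$$P(T^2\le c)\ \ge\ P\big(H(d,\nu)\le c\big).$$
*If $C_j$ has rank $d$ for some $j$ with $\nu_j=\nu$, the right side is the infimum of the left side over the covariances.*

Taking $\delta=\mu_1-\mu_2$ settles the Hsu bound left open in [10]. Referring
$$(\bar x_1-\bar x_2)'(S_1/n_1+S_2/n_2)^{-1}(\bar x_1-\bar x_2)$$
to the upper $\alpha$ point of $H(d,\min(n_1,n_2)-1)$ gives a test of $\mu_1=\mu_2$ of size exactly $\alpha$.

Now let all $p_i=1$ and put $\tau_i^2=\sigma_i^2/n_i$. For a $d$-subset $I$ of the samples, let $C_I$ be the corresponding submatrix of $C$, and set
$$w_I=\frac{\det(C_I)^2\prod_{i\in I}\tau_i^2}{\det\big(C\operatorname{diag}(\tau_i^2)C'\big)}.$$
These weights sum to one by the Cauchy–Binet formula. Order the samples so that $\nu_1\le\dots\le\nu_k$. Let $I^*$ consist of those $i$ for which $C_i$ is not in the span of the earlier columns.

**Theorem 2 (all linear hypotheses on $k$ means).** *Let the $t_i$ be independent Student variables with $\nu_i$ degrees of freedom. For all sample sizes, variances and $c>0$,*
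$$P(T^2\le c)\ \ge\ \sum_{|I|=d}w_I\,P\Big(\sum_{i\in I}t_i^2\le c\Big)\ \ge\ P\Big(\sum_{i\in I^*}t_i^2\le c\Big).$$
*The last expression is the infimum of the first over the variances.*

For one-way analysis of variance, the least favourable law is therefore the sum of the $t_i^2$ with the largest sample omitted. This also gives the smallest valid constant in Scheffé-type simultaneous intervals for all contrasts under unequal variances. In both theorems the critical values tend to those of $\chi^2_d$ as the samples grow.

One might hope, after [13], that a suitable prior calibrates these ellipsoids automatically. The next result rules this out for a broad class of priors.

**Theorem 3 (failure of prior matching).** *Take three univariate samples and $\delta=(\mu_1-\mu_3,\mu_2-\mu_3)$. Let $\pi$ be any positive continuous prior density on $\mathbb R^3\times(0,\infty)^3$, proper or not, bounded by a polynomial in the $|\mu_i|,\sigma_i,1/\sigma_i$. Let $\mathcal E_\alpha=\{\delta:T^2\le q_\alpha\}$, where $q_\alpha$ is chosen to give posterior probability $1-\alpha$. For every $L$ there are sample sizes, parameter values and a level $\alpha$ such that*
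$$P(\delta\notin\mathcal E_\alpha)>L\alpha .$$

This covers the reference, Jeffreys, flat and conjugate priors. For the reference prior, $\mathcal E_\alpha$ corresponds to the fiducial test of [8]. The examples have large samples and very small $\alpha$; no failure at conventional levels is claimed.

Section 6 deduces exact results for hybrid procedures, including ellipsoids built on Yuan's estimator.

## 2. A concavity property of Gaussian measure

Let $Z\sim N(0,I_d)$. For positive definite $M$ put
$$F(M)=P(Z'M^{-1}Z\le1),$$
and put $F(M)=0$ for singular positive semidefinite $M$. The function $F$ is continuous and invariant under orthogonal conjugation.

The scalar theory rests on the concavity of $F$. This fails for $d\ge3$, since $F(sI)$ is of order $s^{d/2}$ as $s\to0$. The following weaker property holds in every dimension.

**Lemma 4.** *$F$ is concave on every segment of positive semidefinite matrices whose direction has the form $uu'-vv'$.*

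*Proof.* By adding $\eta I$ and letting $\eta\to0$, we may assume that the segment consists of positive definite matrices. We compute the second derivative at a point $M$, which we may take to be $\operatorname{diag}(\lambda_1,\dots,\lambda_d)$.

Write the line as $M_s=M^{1/2}(I+sG)M^{1/2}$. Then $G$ also has the form $uu'-vv'$, so
$$G_{ii}G_{jj}-G_{ij}^2=-(u_iv_j-u_jv_i)^2\le0.\tag{1}$$

Let $\rho(x)\propto e^{-x'Mx/2}$ be the density of $M^{-1/2}Z$. Write $\langle g\rangle=\int_{|x|=1}g\rho$, using surface measure on the unit sphere. In polar coordinates,
$$F(M_s)=\int_{|x|=1}\int_0^{R_s(x)}\rho(rx)\,r^{d-1}\,dr\,dx,\qquad R_s(x)=\big(x'(I+sG)^{-1}x\big)^{-1/2}.$$
At $s=0$ we have $R=1$, $\dot R=\frac12x'Gx$ and $\ddot R=\frac34(x'Gx)^2-|Gx|^2$. Hence
$$4\,\frac{d^2}{ds^2}F(M_s)\Big|_{s=0}=\big\langle(d+2-x'Mx)(x'Gx)^2\big\rangle-4\big\langle|Gx|^2\big\rangle.\tag{2}$$

Define
$$m_i=\langle x_i^2\rangle,\qquad m_{ij}=\langle x_i^2x_j^2\rangle,\qquad L_{ij}=\big\langle(d+2-x'Mx)\,x_i^2x_j^2\big\rangle.$$
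Since $\rho$ is even in each coordinate, $\langle|Gx|^2\rangle=\sum_{i,j}m_iG_{ij}^2$. For the same reason, the first term on the right of (2) equals
$$\sum_{i,j}L_{ij}G_{ii}G_{jj}+2\sum_{i\ne j}L_{ij}G_{ij}^2.\tag{3}$$

For a homogeneous cubic $g$, the divergence theorem gives
$$\int_{|x|\le r}\partial_i(g\rho)=r^{d+2}\int_{|x|=1}x_i\,g(x)\rho(rx).$$
Differentiating at $r=1$ yields
$$\langle\partial_ig-\lambda_ix_ig\rangle=\langle(d+2-x'Mx)\,x_ig\rangle.$$
Taking $g=x_ix_j^2$ and using $L_{ij}=L_{ji}$, we obtain
$$L_{ii}=3m_i-\lambda_im_{ii},\qquad L_{ij}=m_j-\lambda_im_{ij}=m_i-\lambda_jm_{ij}\quad(i\ne j).\tag{4}$$

Put $\tilde L_{ij}=L_{ij}+\sqrt{\lambda_i\lambda_j}\,m_{ij}\ge L_{ij}$. Then $\tilde L_{ii}=3m_i$, and
$$0\le\tilde L_{ij}\le\tfrac12(m_i+m_j)\qquad(i\ne j).\tag{5}$$
For the lower bound, use the expression in (4) containing the smaller of $\lambda_i,\lambda_j$. For the upper bound, average the two expressions and use $\sqrt{\lambda_i\lambda_j}\le(\lambda_i+\lambda_j)/2$.

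Moreover,
$$\sum_{i,j}(\tilde L_{ij}-L_{ij})G_{ii}G_{jj}=\Big\langle\Big(\sum_i\sqrt{\lambda_i}\,G_{ii}x_i^2\Big)^2\Big\rangle\ge0.$$
So replacing $L$ by $\tilde L$ can only increase (3). By (1) and (5), expression (3) is therefore at most
$$3\sum_im_iG_{ii}^2+3\sum_{i\ne j}\tilde L_{ij}G_{ij}^2\ \le\ 3\big\langle|Gx|^2\big\rangle.$$
Thus (2) is at most $-\langle|Gx|^2\rangle\le0$. ∎

## 3. Proof of Theorem 1

Apply a linear map to $\delta$ so that the matrices $\Gamma_i=C_i\Sigma_iC_i'/n_i$ sum to $I_d$. This does not change $T^2$. Now $\hat\delta-\delta$ is standard normal and independent of $\hat S$, so
$$P(T^2\le c)=E\,F\Big(\sum_{i=1}^k\frac1{\nu_i}\sum_{j=1}^{\nu_i}Y_{ij}Y_{ij}'\Big),\tag{6}$$
where the $Y_{ij}\sim N(0,c\Gamma_i)$ are independent. We modify the random matrix in two steps, neither of which increases the expectation.

**Step 1: equalize the degrees of freedom.** This step follows the majorization idea of [3]. Let $Y_1,\dots,Y_m$ be i.i.d. and independent of a random positive semidefinite matrix $M_0$. For $\theta\in[0,\infty)^m$, set
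$$f(\theta)=E\,F\Big(M_0+\sum_j\theta_jY_jY_j'\Big).$$
Let $\theta^*$ be $\theta$ with entries $j,l$ exchanged. Then $f(\theta^*)=f(\theta)$. The two corresponding matrices differ by $(\theta_j-\theta_l)(Y_jY_j'-Y_lY_l')$, so Lemma 4 gives $f\ge f(\theta)$ on the segment from $\theta$ to $\theta^*$.

By the Hardy–Littlewood–Pólya lemma, every vector majorized by $\theta$ is reached from $\theta$ by finitely many such averaging moves. Hence $f$ is Schur-concave. In particular, for $m\ge\nu$,
$$f(1/m,\dots,1/m)\ge f(1/\nu,\dots,1/\nu,0,\dots,0).$$
Applying this to each sample in turn, we may replace every $\nu_i$ in (6) by $\nu$.

**Step 2: merge the samples.** Let $X,Y,M_0$ be independent, with $Y$ centred normal. The matrix $XX'+YY'$ is the midpoint of $(X+Y)(X+Y)'$ and $(X-Y)(X-Y)'$. The difference of these two matrices has the form required by Lemma 4. Since $Y$ and $-Y$ have the same law,
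$$E\,F\big(M_0+\nu^{-1}(XX'+YY')\big)\ \ge\ E\,F\big(M_0+\nu^{-1}(X+Y)(X+Y)'\big).$$

Apply this $k-1$ times for each $j\le\nu$. The vectors $Y_{1j},\dots,Y_{kj}$ are replaced by their sum $Y_j$, and the $Y_j$ are i.i.d. $N(0,cI_d)$. Therefore
$$P(T^2\le c)\ge E\,F\Big(\frac1\nu\sum_{j=1}^\nu Y_jY_j'\Big)=P\big(H(d,\nu)\le c\big).$$

**Sharpness.** Suppose $\nu_j=\nu$ and $C_j$ has rank $d$. Let $\Sigma_i\to0$ for all $i\neq j$. Then $T^2$ converges in law to Hotelling's statistic for sample $j$ transformed by $C_j$, which has the continuous law $H(d,\nu)$. ∎

*Remark.* Lemma 2 of the arXiv version of [10] asserts that $F$ is concave in all directions, which fails for $d\ge3$ as noted above. Their conclusion for proportional covariances is nevertheless correct. In that case the matrix in (6) has the form $\sum_j\theta_jY_jY_j'$, with i.i.d. $Y_j\sim N(0,cI_d)$ and $\sum_j\theta_j=1$. Step 1 then shows that $T^2$ lies stochastically between $H(d,\sum\nu_i)$ and $H(d,\min\nu_i)$.

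## 4. Proof of Theorem 2

We need a Jensen inequality with determinantal weights. Its proof uses deletion and contraction, as in the theory of determinantal measures.

**Lemma 5.** *Let $\Phi$ be a function on positive definite $d\times d$ matrices that is invariant under orthogonal conjugation and concave on segments with rank-one direction. If $A$ is $d\times k$ with $AA'=I_d$, and $v_1,\dots,v_k>0$, then*
$$\Phi\big(A\operatorname{diag}(v)A'\big)\ \ge\ \sum_{|I|=d}\det(A_I)^2\,\Phi\big(\operatorname{diag}(v_i:i\in I)\big).$$

*Proof.* We use induction on $k$, for all $d$ and $\Phi$. The case $d=k$ is immediate, as is $d=0$, where $\Phi$ is a constant.

Let $0<d<k$, and relabel so that $v_k$ is the smallest $v_i$. Multiply $A$ on the left by an orthogonal matrix so that its last column is $\sqrt\beta\,e_d$, with $0\le\beta\le1$. Then
$$A=[\Delta A_0,\ \sqrt\beta\,e_d],\qquad \Delta=\operatorname{diag}(1,\dots,1,\sqrt{1-\beta}),$$
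where $A_0$ is $d\times(k-1)$ with orthonormal rows. If $\beta=1$, take the last row of $A_0$ to be any unit vector orthogonal to the others.

Let $A_1$ consist of the first $d-1$ rows of $A_0$. Put $V=\operatorname{diag}(v_1,\dots,v_{k-1})$ and $N=A_0(V-v_kI)A_0'$. The matrix $N$ is positive semidefinite by the choice of $v_k$. Thus $A\operatorname{diag}(v)A'=v_kI+\Delta N\Delta$ has the same eigenvalues as
$$M(\beta)=v_kI+N^{1/2}\Delta^2N^{1/2}=v_kI+N-\beta\,(N^{1/2}e_d)(N^{1/2}e_d)'.$$

As $\beta$ runs over $[0,1]$, this is a segment of positive definite matrices whose direction has rank at most one. We have $M(0)=A_0VA_0'$, and $M(1)$ has the same eigenvalues as $(A_1VA_1')\oplus v_k$. Hence
$$\Phi\big(A\operatorname{diag}(v)A'\big)\ge(1-\beta)\,\Phi(A_0VA_0')+\beta\,\Phi\big((A_1VA_1')\oplus v_k\big).$$

Apply the induction hypothesis to $\Phi$ with $A_0$, and to $\Phi(\,\cdot\oplus v_k)$ with $A_1$. The result follows because
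$$\det(A_I)^2=\begin{cases}(1-\beta)\det\big((A_0)_I\big)^2,&k\notin I,\\ \beta\det\big((A_1)_{I\setminus\{k\}}\big)^2,&k\in I.\end{cases}$$
∎

*Proof of Theorem 2.* Take
$$A=\big(C\operatorname{diag}(\tau_i^2)C'\big)^{-1/2}C\operatorname{diag}(\tau_i),\qquad V_i=s_i^2/\sigma_i^2.$$
Then $AA'=I_d$ and $\det(A_I)^2=w_I$. Independence of the sample means and variances gives
$$P(T^2\le c)=E\,F\big(A\operatorname{diag}(cV_i)A'\big).$$
By Lemma 4, Lemma 5 applies to $F$. Also,
$$E\,F\big(\operatorname{diag}(cV_i:i\in I)\big)=P\Big(\sum_{i\in I}t_i^2\le c\Big).$$
This proves the first inequality.

Write $I^*=\{i_1<\dots<i_d\}$, and let $I=\{j_1<\dots<j_d\}$ have $w_I>0$. The first $j_r$ columns of $C$ have rank at least $r$, so $i_r\le j_r$ and hence $\nu_{i_r}\le\nu_{j_r}$. A squared Student variable decreases stochastically with its degrees of freedom; this is Step 1 above with $d=1$. The second inequality follows.

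Finally, let $\sigma_i\to0$ for $i\notin I^*$. Since $C_{I^*}$ is invertible, $T^2$ converges in law to $\sum_{i\in I^*}t_i^2$. ∎

## 5. Proof of Theorem 3

The posterior treats the Student pivots as independent of the sample variances, although under repeated sampling they are dependent. We construct a design in which this dependence systematically produces an ellipse that is too small in the direction of the actual error.

### 5.1 Setup

Fix $K>0$ and let $\nu\to\infty$. Until Section 5.4, constants may depend on $K$. Put
$$\varepsilon=(K/\nu)^{1/3},\qquad c=\varepsilon\nu,\qquad\text{so that }\ \varepsilon^2c=c^3/\nu^2=K.$$
Choose the sample sizes and true parameters by
$$\nu_2=\nu_3=\nu,\quad \nu_1=\Big\lfloor\frac{\nu}{1+5\varepsilon}\Big\rfloor,\quad \mu=0,\quad\sigma_2=\sigma_3=1,\quad\frac{\sigma_1^2}{n_1}=\frac{1-4\varepsilon}{n_2}.$$
Define
$$t_i=\frac{\sqrt{n_i}(\bar x_i-\mu_i)}{s_i},\qquad \xi_i=\frac1{2\varepsilon}\log\frac{n_2s_i^2}{n_i}.$$
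The weighted least squares form of the statistic is
$$T^2=\min_m\sum_i\big(t_i-m\sqrt{n_i}/s_i\big)^2=|t|^2-(u\cdot t)^2=:Q(t,\xi),$$
where $u$ is the unit vector proportional to $(e^{-\varepsilon\xi_i})_i$.

Under sampling, the $t_i$ are independent Student variables with $\nu_i$ degrees of freedom. Call their joint density $f$. They have the same density under the posterior for the reference prior $\pi_0=1/(\sigma_1\sigma_2\sigma_3)$, where $\xi$ is fixed by the data.

Let $u_0=(1,1,1)/\sqrt3$ and $y_i(\psi)=\sqrt{2/3}\,\cos\big(\psi-2\pi(i-1)/3\big)$. The vector $y(\psi)$ runs over the unit circle orthogonal to $u_0$. Elementary trigonometry gives
$$\sum_i y_i(\varphi)^2y_i(\psi)=\frac{\cos(2\varphi+\psi)}{\sqrt6},\qquad\sum_i y_i(\psi)^4=\frac12,\qquad\sum_i y_i(\psi)^6=\frac14+\frac{\cos^23\psi}{18}.\tag{7}$$

Use coordinates $t=r\,y(\psi)+zu_0$ with $r^2=c+2v$, so that $dt=dv\,d\psi\,dz$. Set
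$$A(\psi)=\frac{\cos3\psi}{\sqrt{18}},\qquad B(\psi)=\frac54y_1(\psi)^4-\frac16\sum_i y_i(\psi)^6,\qquad \ell(\xi,\psi)=\frac{\xi\cdot y(\psi)}{\sqrt3},$$
$$U(\xi,\psi)=\tfrac12A^2+A\ell+B,\qquad J(\xi)=\int_0^{2\pi}e^{KU(\xi,\psi)}\,d\psi.$$
We use the level
$$\alpha=\sqrt{2\pi}\,f(0)\exp\Big(-\frac c2+\frac{c^2}{8\nu}\Big)=e^{-(1/2+o(1))c}.$$

### 5.2 The posterior tail

**Lemma 6.** *Consider a sequence of data sets with $\bar x\to0$, $s_i\to1$ and $\xi\to\xi^\infty$, and let $a_\nu\to a\in\mathbb R$. The posterior $\Pi$ under $\pi$ satisfies*
$$\alpha^{-1}\,\Pi\big(T^2>c+2a_\nu\big)\to e^{-a}J(\xi^\infty).$$

*Proof.* First take $\pi=\pi_0$. Uniformly on $|t|^2\le9c$, Taylor expansion of the Student densities gives
$$\log\frac{f(t)}{f(0)}=-\frac{|t|^2}2+\frac{\sum t_i^4}{4\nu}+\frac{5\varepsilon t_1^4}{4\nu}-\frac{\sum t_i^6}{6\nu^2}+O(\varepsilon).\tag{8}$$
By (7),
$$\sum t_i^4=\tfrac12r^4+4Ar^3z+2r^2z^2+\tfrac13z^4.\tag{9}$$
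Thus, for fixed $(v,\psi,z)$,
$$f/\alpha\to g:=(2\pi)^{-1/2}\exp\big(-v-z^2/2+\sqrt KAz+KB\big).\tag{10}$$

Next, $u_i=\big(1-\varepsilon(\xi_i-\bar\xi)\big)/\sqrt3+O(\varepsilon^2)$, where $\bar\xi$ is the average of the $\xi_i$. Since $\varepsilon r\to\sqrt K$, we have $u\cdot t\to z-\sqrt K\ell$, with $\ell=\ell(\xi^\infty,\psi)$. Therefore
$$(Q-c)/2\to h:=v+\sqrt K\ell z-K\ell^2/2.\tag{11}$$
Integrating first in $v$ and then in $z$ gives
$$\iint_{h>a}g\,dv\,dz=e^{-a}e^{KU(\xi^\infty,\psi)}.\tag{12}$$

It remains to justify passing to the limit under the integral. The region $|t|^2>9c$ has probability at most
$$\sum_iP(t_i^2>3c)\le e^{-(3/2-o(1))c}=o(\alpha).$$
On $|t|^2\le9c$, formulas (8) and (9) give
$$\log(f/\alpha)\le-v-z^2/2+O\big(\varepsilon|v|+\varepsilon z^2+|z|+1\big).$$
On this region $u\cdot t=z+O(1)$, so $Q>c+2a_\nu$ forces $v\ge-O(1+|z|)$. Hence, for large $\nu$, the integrand is at most
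$$\exp\big(-|v|/2-z^2/4+O(1+|z|)\big).$$
This is integrable. Dominated convergence and (12) prove the lemma for $\pi_0$.

For general $\pi$, put $w=\pi/\pi_0$, and let $E_0$ denote expectation under the $\pi_0$-posterior. For any event $\mathcal A$ we have $\Pi(\mathcal A)=E_0[w1_{\mathcal A}]/E_0[w]$. Under the $\pi_0$-posterior,
$$\nu_is_i^2/\sigma_i^2\sim\chi^2_{\nu_i},\qquad \mu_i\mid\sigma_i\sim N(\bar x_i,\sigma_i^2/n_i).$$
Polynomial growth therefore gives $E_0[w^2]=O(1)$. Also, the complement of any fixed neighbourhood of $(\mu,\sigma)=(0,\mathbf 1)$ has probability $O(e^{-\gamma\nu})$ for some $\gamma>0$.

By Cauchy–Schwarz, that complement contributes $O(e^{-\gamma\nu/2})$ to the numerator and denominator. This is $o(\alpha)$ because $c=o(\nu)$. On a small enough neighbourhood, $w$ is arbitrarily close to the positive constant $w(0,\mathbf 1)$. So the limit is the same as for $\pi_0$. ∎

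### 5.3 The sampling probability

Under sampling, the variables $W_i=(\nu_i+t_i^2)s_i^2/\sigma_i^2$ are $\chi^2_{n_i}$ and independent of $t$. Indeed, $W_i$ is the squared length of the standardized $i$th sample, while $t_i$ depends only on its direction. We have
$$2\varepsilon\xi_i=\log\frac{n_2\sigma_i^2}{n_i}+\log\frac{W_i}{\nu_i}-\log\Big(1+\frac{t_i^2}{\nu_i}\Big),$$
and $\log(W_i/\nu_i)=O_P(\nu^{-1/2})=o_P(\varepsilon)$.

Condition on $t$ having fixed coordinates $(v,\varphi,z)$. Then, in probability, $\bar x\to0$, $s_i\to1$, and
$$\xi\to\xi^\varphi:=-2e_1-\tfrac12\big(y_i(\varphi)^2\big)_i.$$
By (11), at the true $\delta$ we have $(T^2-c)/2\to h$, where now $\ell=\ell(\xi^\varphi,\varphi)$.

By Lemma 6, the posterior probability of exceeding this value of $T^2$, divided by $\alpha$, tends in probability to $e^{-h}J(\xi^\varphi)$. If $h>\log J(\xi^\varphi)$, the limit is less than one, so the conditional probability that $\delta\notin\mathcal E_\alpha$ tends to one. Fatou's lemma, (10) and (12) now give
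$$\liminf_{\nu\to\infty}\frac{P(\delta\notin\mathcal E_\alpha)}\alpha\ \ge\ R(K):=\int_{-\pi}^{\pi}\frac{e^{KU(\xi^\varphi,\varphi)}}{J(\xi^\varphi)}\,d\varphi.\tag{13}$$

### 5.4 The ratio is unbounded

Substituting (7) into the definition of $U$ gives
$$108\,U(\xi^\varphi,\psi)=2\cos^23\psi+60\cos^4\psi-24\cos3\psi\cos\psi-3\cos3\psi\cos(2\varphi+\psi)-\tfrac92.$$
Using $\cos3\psi=4\cos^3\psi-3\cos\psi$, this equals $\frac{61}2+D(\varphi,\psi)$, where
$$D(\varphi,\psi)=-3\sin^2\psi-32\sin^6\psi+6\cos3\psi\,\sin\varphi\,\sin(\varphi+\psi).$$
The function $D$ has period $\pi$ in $\psi$. Near the origin,
$$D(\varphi,\psi)=9\varphi^2-3(\psi-\varphi)^2+O(\varphi^4+\psi^4).$$

There are therefore absolute constants $\eta,\gamma_0,C_0>0$ such that
$$D(\varphi,\psi)-D(\varphi,\varphi)\le C_0\varphi^4-\gamma_0(\psi-\varphi)^2\qquad(|\varphi|\le\eta,\ |\psi|\le\pi/2).$$
For small $\psi$ this follows from the expansion and $\psi^4\le8\varphi^4+8(\psi-\varphi)^4$. For the remaining $\psi$ it follows by continuity, since $D(0,\psi)<0$ there.

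For large $K$ and $|\varphi|\le K^{-1/4}$, we conclude that
$$J(\xi^\varphi)\,e^{-KU(\xi^\varphi,\varphi)}\le2e^{C_0/108}\int_{\mathbb R}e^{-\gamma_0Ks^2/108}\,ds=O(K^{-1/2}).$$
Thus $R(K)$ is at least a positive constant times $K^{1/4}$. Choose $K$ with $R(K)>L$, and then take $\nu$ large in (13). ∎

## 6. Consequences for hybrid inference

Consider either of two settings.

- **(M)** All $p_i=d\le\nu$, and $\delta=\sum b_i\mu_i$ with nonzero scalars $b_i$. Here let $I^*$ consist of one smallest sample.
- **(U)** All $p_i=1$, with $I^*$ as in Theorem 2.

Let $c_\alpha$ be the smallest constant for which $P(T^2\le c_\alpha)\ge1-\alpha$ at all parameter values. Let $q_\alpha(S)$ be the posterior $(1-\alpha)$-quantile of $T^2$ under the prior $\prod_i\det(\Sigma_i)^{-(p_i+1)/2}$. It depends on the data only through $S=(S_1,\dots,S_k)$.

**Corollary 7.**

(a) *The constant $c_\alpha$ is the limit of $q_\alpha(S)$ as $S_i\to0$ for $i\notin I^*$, with the other $S_i$ fixed.*

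(b) *Estimate the means by maximum likelihood and the covariances by $\kappa_iS_i+\Psi_i$, with fixed $\kappa_i>0$ and $\Psi_i\succeq0$. This is the form of Yuan's hybrid estimator under inverse-Wishart priors and squared error loss. Let $\check T^2$ be $T^2$ with these estimates in place of the $S_i$. In setting (U),*
$$\inf_\sigma P(\check T^2\le c)=\min_{I:\,\det C_I\ne0}P\Big(\sum_{i\in I}t_i^2/\kappa_i\le c\Big).$$
*In setting (M), if all $\kappa_i=\kappa$, the infimum is $P(H(d,\nu)\le\kappa c)$.*

*Proof.* (a) Under this posterior the vectors $t_i=\sqrt{n_i}\,S_i^{-1/2}(\bar x_i-\mu_i)$ are independent, their laws do not depend on the data, and $|t_i|^2\sim H(p_i,\nu_i)$ [4]. The statistic $T^2$ is the squared length of the projection of $(t_1,\dots,t_k)$ onto the row space of $[C_iS_i^{1/2}/\sqrt{n_i}]_{i}$. In the stated limit, this space converges to the coordinate space of the samples in $I^*$. So the posterior law of $T^2$ converges to the least favourable law of Theorem 1 or 2. That law has a continuous, strictly increasing distribution function on $(0,\infty)$, so the quantiles converge.

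(b) Dropping the $\Psi_i$ can only increase $\check T^2$. The lower bounds then follow from Theorem 1, or from Lemma 5 with $v_i=c\kappa_iV_i$. For equality, multiply the covariances of the samples in a minimizing set $I$ (in setting (M), the set $I^*$) by a factor tending to infinity. The other samples and the $\Psi_i$ become negligible. ∎

Thus the Bayesian radius can undercover when it is evaluated at the observed covariance ratios (Theorem 3). When those ratios are instead set to their least favourable values, it has confidence coefficient exactly $1-\alpha$.

## 7. What remains open

Theorem 1 applies to one-way multivariate analysis of variance with three or more groups, provided $\nu\ge d$, but its sharpness clause does not. I conjecture that the least favourable law there is the sum of independent $H(p,\nu_i)$ variables with the largest sample omitted. Theorems 1 and 2 prove the cases $k=2$ and $p=1$. Theorem 3 uses three samples, and it does not decide whether the reference-prior ellipsoid is conservative for two multivariate samples.
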